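\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\highlight}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{frontmatter}

\title{Linear independence of LR B-splines on hierarchical meshes:\\ Sharp degree bounds and refinement strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hierarchical meshes, with no grading condition, whose elements are refined in groups of $n$ per direction. We prove that the LR B-splines of degree $p$ are linearly independent on all such meshes if and only if $p\le 2n$ in the plane, and if and only if $p\le n$ in higher dimensions. In particular, the structured mesh refinement always produces linearly independent biquadratic LR B-splines. We show that it can fail for bicubic and for triquadratic ones, and that the full span refinement can fail for every bidegree from $(2,2)$ on. Refinement by groups gives linear independence in every degree and dimension, with no propagation.
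\end{abstract}

\end{frontmatter}

%------------------------------------------------------------------------
\section{Introduction}

Tensor B-splines are the common language of computer aided design and isogeometric analysis \cite{IgABook}. Their main limitation is that a new knot affects a whole slab of the domain. Hierarchical B-splines \cite{Kraft,THB}, T-splines \cite{Tsplines} and locally refined (LR) B-splines \cite{DLP} were all designed to remove it. In the LR construction, knots are inserted into individual B-splines until each has minimal support on the mesh. The resulting functions are again tensor B-splines, and the spaces they span are nested. However, the functions may be linearly dependent, and then Galerkin and least-squares matrices are singular.

Much of the theory of LR B-splines deals with this difficulty; see \cite{guide} for a recent survey. Tests for linear independence go back to \cite{DLP}, and necessary conditions for a dependence relation are derived in \cite{PD}. The stronger property of local linear independence is characterized in \cite{Bressan,BJ}, and it is enforced by the constructions in \cite{BJ,PMPS,EG,GJP}. These constructions either prescribe the refinement regions in advance or extend the refinement beyond the marked region.

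The strategies of Johannessen, Kvamsdal and Dokken \cite{JKD} involve no such correction. Two of them, the structured mesh refinement and the full span refinement, have become standard in simulation and data fitting \cite{JKD,JRK,SkyttDokken}, but they come without a guarantee. An example by Dokken and Johannessen, reported in \cite{PMPS}, shows that the structured mesh refinement can create a dependence relation for bidegree $(4,4)$ and higher. For quadratic and cubic splines, the cases most used in practice, we know of neither a proof nor a counterexample.

In this paper, we answer this question as part of a more general one. The structured mesh refinement produces hierarchical (quadtree, octree) meshes. We consider all hierarchical meshes in $\RR^d$ whose elements are refined in aligned groups of $n\times\dots\times n$, with arbitrary jumps in level between neighbors. Our main result, Theorem~\ref{thm:main}, states that the LR B-splines of degree $p$ are linearly independent on every such mesh exactly when
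\begin{equation}\label{eq:law}
p\le 2n\quad\text{for } d=2,\qquad\qquad p\le n\quad\text{for } d\ge3 .
\end{equation}
Under \eqref{eq:law}, even the larger set of all minimal support B-splines is linearly independent. The case $n=1$ shows that the structured mesh refinement is always safe for biquadratic splines. We complement this with bicubic and triquadratic counterexamples generated by the strategy itself, and with a counterexample for the full span refinement. Larger values of $n$ provide a remedy. For bicubic and biquartic splines, for instance, it is enough always to refine four sibling elements together.

Some ingredients have predecessors. Refinement by groups of elements was used for dimension formulas in \cite{WDC} and for truncated hierarchical B-splines in \cite{DGT}. Eliminating the coarsest functions first is the idea of Kraft's proof for hierarchical B-splines \cite{Kraft}. It does not suffice here, because one LR B-spline can carry knots of many levels. Our planar dependence relations have the shape of those in \cite{PD}, with four corner pieces and a central one; the new point is that they occur under the given refinement rules.

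Section~\ref{sec:LR} recalls LR B-splines, and Section~\ref{sec:hier} describes their knots on hierarchical meshes. Sections~\ref{sec:indep} and~\ref{sec:dep} prove that \eqref{eq:law} is sufficient and necessary. Section~\ref{sec:strategies} treats the refinement strategies, and Section~\ref{sec:conclusion} lists some remaining questions. Standard facts on univariate B-splines are used freely; see \cite{deBoor}.

%------------------------------------------------------------------------
\section{Locally refined B-splines}\label{sec:LR}

Let $\Omega\subset\RR^d$, $d\ge2$, be an axis-aligned box, and let $(p_1,\dots,p_d)$ be a degree with all $p_k\ge1$. By degree $p$ we mean $p_1=\dots=p_d=p$. We fix an open tensor mesh on $\Omega$ with simple interior knots, and call its tensor B-splines \highlight{initial}. A \highlight{mesh} $\cM$ is the union of the faces of a box-partition that refines this tensor mesh. It has multiplicity one in the interior and full multiplicity on $\partial\Omega$, so repeated knots occur only at the boundary.

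The $k$-th side of $\supp B$ is the \highlight{range} of the tensor B-spline $B$ in direction $k$. Two intervals or boxes \highlight{overlap} if their interiors meet, and $B$ overlaps a box if its support does. A \highlight{window} of a knot sequence in direction $k$ consists of $p_k+2$ consecutive knots. We identify it with the univariate B-spline it defines.

\begin{definition}\label{def:LR}
A B-spline $B$ has \highlight{support} on $\cM$ if $\supp B\cap\{x_k=t\}\subseteq\cM$ for every $k$ and every knot $t$ of $B$ in direction $k$. The hyperplane $x_k=t$ \highlight{traverses} $B$ if this inclusion holds for a point $t$ that is interior to the range of $B$ and is not one of its knots. If $B$ has support on $\cM$ and no hyperplane traverses it, then $B$ has \highlight{minimal support}.

Inserting the knot $t$ of a traversing hyperplane \highlight{splits} $B$ into two B-splines, of which $B$ is a linear combination. The B-splines obtained from $B$ by zero or more splittings are its \highlight{descendants}. The descendants of the initial B-splines are called \highlight{reachable}, and the reachable B-splines with minimal support are the \highlight{LR B-splines} on $\cM$.
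\end{definition}

The second item below shows that this agrees with the algorithmic definition; compare \cite[Theorem~3.4]{DLP}.

\begin{lem}\label{lem:windows}
\begin{enumerate}
\item If several hyperplanes of one direction traverse $B$, then every window of the enlarged knot vector defines a descendant of $B$, and $B$ is a linear combination of these descendants.
\item If the initial B-splines are split, in any order, until only B-splines with minimal support remain, then the outcome is the set of LR B-splines.
\end{enumerate}
\end{lem}
\begin{proof}
A window of a refined knot sequence has $p_k+1$ knot intervals, so it lies within $p_k+1$ consecutive intervals of the original sequence. It is therefore a window of the refinement of some original window. The first item follows by inserting one knot at a time.

For the second item, let a hyperplane $\gamma$ split $B$ into $B_1$ and $B_2$. It suffices to show that every descendant $C$ of $B$ with minimal support descends from $B_1$ or $B_2$. We use induction on the number of mesh coordinates that are interior to the ranges of $B$ and are not knots of $B$. Let the passage from $B$ to $C$ begin with a splitting along $\gamma'\ne\gamma$, which produces $B'$. If $\gamma$ does not traverse $B'$, put $B''=B'$. Otherwise, by induction, $C$ descends from one of the two B-splines into which $\gamma$ splits $B'$, and we call it $B''$. In both cases the knot vectors of $B''$ are windows of those of $B$ enlarged by $\gamma$ and $\gamma'$. Hence $B''$, and with it $C$, descends from $B_1$ or $B_2$.
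\end{proof}

All our counterexamples rest on the following criterion.

\begin{lem}\label{lem:criterion}
If an LR B-spline $B$ is a linear combination of reachable B-splines whose supports are properly contained in $\supp B$, then the LR B-splines are linearly dependent.
\end{lem}
\begin{proof}
Each of these B-splines is a linear combination of its descendants with minimal support. Those are LR B-splines different from $B$.
\end{proof}

%------------------------------------------------------------------------
\section{Hierarchical meshes}\label{sec:hier}

In each direction we fix a sequence of nested partitions into intervals, called \highlight{spans}. Level $0$ is the initial partition, and each span of level $\ell$ is the union of two spans of level $\ell+1$. No uniformity is required. Let $n\ge1$ divide the number of spans of level $0$ in each direction. Starting from the left, we group the spans of level $\ell$ into \highlight{blocks} of $n$ consecutive spans. The endpoints of these $n$ spans are the \highlight{grid points} of the block.

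The \highlight{size} of a block $I$ of level $\ell$ is the number $|I|:=2^{-\ell}$, whatever its length. Each block is the union of two \highlight{sibling} blocks of the next level, and overlapping blocks are nested. A \highlight{macro-element} is a product of $d$ blocks of the same size, which is also called its size.

\begin{definition}
Start from the macro-elements of level $0$ and, finitely many times, replace a macro-element by its $2^d$ children. The macro-elements that remain are \highlight{active}. Dividing each of them at its grid points into $n^d$ elements gives an \highlight{$n$-hierarchical mesh}.
\end{definition}

For $n=1$ these are the usual quadtree and octree meshes. We can now state the main result.

\begin{thm}\label{thm:main}
Given $d\ge2$, $p\ge1$ and $n\ge1$, the following statements are equivalent.
\begin{enumerate}
\item On every $n$-hierarchical mesh in $\RR^d$, the B-splines of degree $p$ with minimal support are linearly independent.
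\item On every $n$-hierarchical mesh in $\RR^d$, the LR B-splines of degree $p$ are linearly independent.
\item Condition \eqref{eq:law} holds.
\end{enumerate}
\end{thm}

The first statement clearly implies the second. In the rest of this section and in Section~\ref{sec:indep}, all B-splines have minimal support on a fixed $n$-hierarchical mesh.

\begin{definition}
Consider the $k$-th sides of the active macro-elements that overlap $B$. Those that are maximal under inclusion are the \highlight{knot blocks} of $B$ in direction $k$. A \highlight{witness} of a knot block $I$ is an active macro-element that overlaps $B$ and has $k$-th side $I$.
\end{definition}

The knot blocks in one direction cover the range of $B$ and do not overlap each other. Every knot block has a witness, and every active macro-element that overlaps $B$ lies in a product of knot blocks. In particular, the largest size $H(B)$ of a knot block of $B$ is attained in every direction.

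\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item The distinct knots of $B$ in direction $k$ are the grid points of its knot blocks that lie in its range.
\item If $B'$ has a knot block properly contained in a block $I$ of the same direction, then $B'$ overlaps no active macro-element with side $I$.
\item Of three consecutive knot blocks, the middle one is at least as large as one of the other two.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t$ belong to the range of $B$ and to the knot block $I$. If $t$ is a grid point of $I$, then it is a grid point of every block inside $I$ that contains it. So $\supp B\cap\{x_k=t\}$ lies in the mesh, and $t$ is a knot by minimality. Otherwise this set meets the interior of an element of a witness of $I$, and $t$ is not a knot.

The second item holds because $I$ would be contained in a knot block of $B'$. For the third, we may assume that the middle block has positive level. Its neighbor on the side of its sibling is then contained in that sibling.
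\end{proof}

To include repeated knots, we continue each side of $\Omega$ at both ends by \highlight{degenerate} blocks of size $0$, each made of $n$ spans of length zero. A degenerate block counts as a knot block of $B$ if it contains one of the $p_k+1$ knot intervals of $B$. Item~3 of Lemma~\ref{lem:blocks} remains true.

All knot blocks except the first and the last contain $n$ knot intervals of $B$. Thus $B$ has at most two knot blocks in direction $k$ if $p_k\le n$, and at most three if $p_k\le2n$. We assume $p_k\le 2n$ until the end of Section~\ref{sec:indep}.

\begin{definition}
A knot block is \highlight{outer} if it is the first or the last of three, and \highlight{inner} otherwise. Number the spans of a knot block $I$ by $0,\dots,n-1$, and continue the numbering on both sides along the knot intervals of $B$. The number $\pi\in\{-p_k,\dots,n-1\}$ of the first knot interval is the \highlight{position} of $B$ in $I$. It is \highlight{starting} if $\pi\ge0$, \highlight{ending} if $\pi<0$ and $\pi+p_k<n$, and \highlight{central} otherwise.
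\end{definition}

The position determines how many knot blocks precede and follow $I$, and how many knot intervals lie in each of them. It is central exactly when $I$ is the middle one of three. We shall often use the following monotonicity.
\begin{itemize}
\item[(M)] Suppose that $B$ and $B'$ enter knot blocks $I\subseteq I'$ at a common endpoint and have equally many knot intervals in them. Then the range of $B'$ contains the part of the range of $B$ that lies in $I$.
\end{itemize}

\begin{lem}\label{lem:unique}
If, in every direction, $B$ and $B'$ have a common inner knot block and the same position in it, then $B=B'$.
\end{lem}
\begin{proof}
Corresponding knot blocks of $B$ and $B'$ are either equal, and then they carry the same knots, or nondegenerate and properly nested. Suppose that the second case occurs. Let $I$ be a largest knot block, say of $B$, that properly contains its counterpart, and let $\beta$ be a witness of $I$.

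By Lemma~\ref{lem:blocks}, $B'$ does not overlap $\beta$. So, in some other direction, the side $J^*$ of $\beta$ does not overlap the range of $B'$. Let $J\supseteq J^*$ be the knot block of $B$ and $J'$ its counterpart. By (M), $J'\subsetneq J$. The choice of $I$ gives $|J|\le|I|=|J^*|$. Hence $J^*=J\supset J'$, and $J^*$ does overlap the range of $B'$, a contradiction.
\end{proof}

Given a nondegenerate block $I$ in direction $k$, we extend its grid points by $p_k$ knots on either side to a nondecreasing \highlight{reference sequence}. The restrictions to $I$ of its windows are linearly independent. We denote them by $N_{-p_k},\dots,N_{n-1}$, according to their positions.

\begin{lem}\label{lem:triangular}
Let $X$ be the $k$-th factor of a B-spline with position $\pi$ in its knot block $I$. If the knots of $X$ preceding the grid points of $I$ are those of $N_\pi$, then
\[
X|_I=c_\pi N_\pi+\sum_{\sigma>\pi}c_\sigma N_\sigma,\qquad c_\pi\ne0 .
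\]
If the knots of $X$ following the grid points of $I$ are those of $N_\pi$, the same holds with the sum over $\sigma<\pi$.
\end{lem}
\begin{proof}
Up to the right endpoint of $I$, the function $X$ is a spline on the part of the reference sequence that begins with the first knot of $N_\pi$. At that knot it has the same exact order of vanishing as the B-spline with position $\pi$, while the later ones vanish to higher order. The second claim is symmetric.
\end{proof}

Write $\sigma\prec\pi$ if both positions are starting and $\sigma>\pi$, or both are ending and $\sigma<\pi$. For a noncentral position $\pi$, one of the hypotheses of Lemma~\ref{lem:triangular} is void. So, for any reference sequence,
\begin{equation}\label{eq:triangular}
X|_I=c_\pi N_\pi+\sum_{\sigma\prec\pi}c_\sigma N_\sigma,\qquad c_\pi\ne0 .
\end{equation}
If $I$ is outer for the position $\pi$, then it is outer for all $\sigma\prec\pi$. Tuples of positions are ordered componentwise.

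%------------------------------------------------------------------------
\section{Linear independence}\label{sec:indep}

In this section, we prove that \eqref{eq:law} implies the first statement of Theorem~\ref{thm:main}. We argue by contradiction and consider a relation
\begin{equation}\label{eq:relation}
\sum_{B\in\cD}c_BB=0,\qquad \cD\ne\emptyset,\quad c_B\ne0 \text{ for all } B\in\cD .
\end{equation}
The B-splines in $\cD$ are called \highlight{members}.

\begin{thm}\label{thm:anyd}
Let $d\ge2$ and $p_1,\dots,p_d\le n$. On any $n$-hierarchical mesh, the B-splines with minimal support are linearly independent.
\end{thm}
\begin{proof}
Let $\beta$ be a largest active macro-element overlapped by a member. Its sides are knot blocks of every member that overlaps it. All knot blocks are inner and no position is central. By Lemma~\ref{lem:unique}, different members overlapping $\beta$ have different tuples of positions in its sides. Choose a member $B$ whose tuple $(\pi_1,\dots,\pi_d)$ is maximal. By \eqref{eq:triangular}, the coefficient of $N_{\pi_1}\otimes\dots\otimes N_{\pi_d}$ in the restriction of \eqref{eq:relation} to $\beta$ is a nonzero multiple of $c_B$. This is impossible.
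\end{proof}

In the plane the degree can be doubled.

\begin{thm}\label{thm:plane}
Let $d=2$ and $p_1,p_2\le2n$. On any $n$-hierarchical mesh, the B-splines with minimal support are linearly independent.
\end{thm}

The preceding argument fails now, since different B-splines can be proportional on the largest macro-element they overlap. We therefore order the members by their inner blocks. Let $h(B)$ be the largest size of an inner knot block of $B$, and put $h:=\max_{B\in\cD}h(B)$.

A member with $H(B)>h$ is called \highlight{cornered}. In each direction it has three knot blocks, and by Lemma~\ref{lem:blocks} exactly one of them has size greater than $h$. We label them $I_1,I_2,I_3$ and $J_1,J_2,J_3$, counting towards this large block, so that
\[
|I_1|\le|I_2|\le h<|I_3|,\qquad |J_1|\le|J_2|\le h<|J_3| .
\]
The only possible witness of $I_3$ is $W(B):=I_3\times J_3$, which is therefore active. The next lemma shows that the relation \eqref{eq:relation} forces the configuration of Figure~\ref{fig:corner}.

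\begin{figure}[t]\centering
\begin{tikzpicture}[scale=.9]
\fill[blue!15] (0,0) rectangle (2,2);
\fill[red!25] (-1,-2) rectangle (0,-1);
\fill[red!25] (-2,-1) rectangle (-1,0);
\draw (-2,-2) grid (0,0);
\draw (0,0) rectangle (2,2);
\draw[dashed] (-2,0)--(-2,2)--(0,2) (0,-2)--(2,-2)--(2,0) (-1,0)--(-1,2) (0,-1)--(2,-1);
\node at (1,1) {$W(B)$};
\node at (-.5,-1.5) {$\beta_1$};
\node at (-1.5,-.5) {$\beta_2$};
\node[below] at (-1.5,-2) {$I_1$};\node[below] at (-.5,-2) {$I_2$};\node[below] at (1,-2) {$I_3$};
\node[left] at (-2,-1.5) {$J_1$};\node[left] at (-2,-.5) {$J_2$};\node[left] at (-2,1) {$J_3$};
\end{tikzpicture}
\caption{The knot blocks of a cornered member $B$ with $h(B)=h$. The shaded macro-elements are active.}\label{fig:corner}
\end{figure}

\begin{lem}\label{lem:corner}
We have $h>0$. If $B$ is cornered and $h(B)=h$, then $I_1,I_2$ are siblings of size $h$, and so are $J_1,J_2$. Moreover, the only witness of $I_2$ is $I_2\times J_1$, and the only witness of $J_2$ is $I_1\times J_2$.
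\end{lem}
\begin{proof}
Let $B$ be any cornered member and $W=W(B)$. Every member that overlaps $W$ is cornered, has $W$ as its large macro-element, and has noncentral positions in $I_3$ and $J_3$. Among the pairs of positions of these members that are greater than or equal to the pair of $B$, take a maximal one. By \eqref{eq:triangular} and \eqref{eq:relation}, it belongs to at least two members $B'$ and $B''$. They enter $W$ at the same corner as $B$, and their supports contain $W\cap\supp B$.

By Lemma~\ref{lem:unique}, $B'$ and $B''$ cannot share both middle blocks. Up to symmetry, $I_2''\subsetneq I_2'$. This already shows that $h>0$, since for $h=0$ all members would be cornered.

We claim that also $J_2''\subsetneq J_2'$. Suppose instead that $J_2'\subseteq J_2''$, and let $I_2'\times J^*$ be a witness of $I_2'$. By Lemma~\ref{lem:blocks}, $J^*$ does not overlap the range of $B''$, so $J^*\subseteq J_1'$. If $J_2'\subsetneq J_2''$, then $J_1'\subset J_2''$ lies in that range. Hence $J_2'=J_2''$. Now (M) gives $J_1''\subsetneq J_1'$, and therefore $J^*\ne J_1'$. It follows that $|J_1'|>|I_2'|\ge|I_1'|$. A witness of $J_1'$ must then have its first side in $I_3$, where the ranges of $B'$ and $B''$ agree. So $B''$ overlaps it, contrary to Lemma~\ref{lem:blocks}. This proves the claim. In particular, both middle blocks of $B''$ are nondegenerate and have size less than $h$.

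Now let $h(B)=h$, say $|I_2|=h$, and let $I_2\times J^*$ be any witness of $I_2$. Since $I_2''\subsetneq I_2$, the block $J^*$ does not overlap the range of $B''$. This excludes $J^*\subseteq J_3$. It also excludes $J^*\subseteq J_2$, which would mean $J^*=J_2\supset J_2''$. Thus $J^*\subseteq J_1$, and $h\le|J_1|\le|J_2|\le h$ gives $J^*=J_1$ and $|J_2|=h$. The same argument now applies to $J_2$. Finally, the sibling of $I_2$ is not contained in the larger block $I_3$, so it is $I_1$. Likewise the sibling of $J_2$ is $J_1$.
\end{proof}

We call an active macro-element of size $h$ \highlight{regular} if both its sides are knot blocks of every member that overlaps it.

\begin{lem}\label{lem:regular}
Some regular macro-element is a witness of an inner knot block of a member.
\end{lem}
\begin{proof}
Let $\beta$ be an active macro-element of size $h$ that is not regular, and let $P$ be its parent. Some member $B^1$ overlaps $\beta$ and has a knot block that properly contains a side of $\beta$. Then $B^1$ is cornered. Since $\beta\not\subseteq W(B^1)$, the other side of $\beta$ is a knot block of $B^1$ of size $h$, and so $h(B^1)=h$. By Lemma~\ref{lem:corner}, this side is the small outer block of $B^1$ and its sibling is the middle block. Consequently, $W(B^1)$ borders $P$ along one of the two edges of $P$ that do not meet $\beta$.

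If no cornered member has $h(B)=h$, then all active macro-elements of size $h$ are regular, and we take a witness of an inner knot block of size $h$.

Otherwise, let $B$ be such a member, oriented as in Figure~\ref{fig:corner}. Put $\beta_1=I_2\times J_1$ and $\beta_2=I_1\times J_2$, and let $P$ be their parent. Suppose that neither is regular, because of members $B^1$ and $B^2$, respectively. No active macro-element of size greater than $h$ borders $P$ from above or from the right, because $I_2$ and $J_2$ are knot blocks of $B$. So $W(B^1)$ borders $P$ from the left and $W(B^2)$ borders it from below.

The middle block of $B^1$ in the first direction is $I_1$, and its large block in the second direction contains $J_1\cup J_2$. By Lemma~\ref{lem:corner}, $B^1$ does not overlap $\beta_2$. Its second range thus overlaps $J_1$ but not $J_2$. This range also contains an endpoint of the large block in its interior, so it extends below $J_1$. Hence $B^1$ overlaps $W(B^2)$, whose first side properly contains $I_1$. This contradicts Lemma~\ref{lem:blocks}.
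\end{proof}

Fix a regular macro-element $\beta=I\times J$ as in Lemma~\ref{lem:regular}, and let $\cD_\beta$ be the set of members that overlap it. Positions now refer to $I$ and $J$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item Two members of $\cD_\beta$ with the same pair of positions coincide, unless both $I$ and $J$ are outer for them.
\item Fix a position $\rho$ in $J$. The members of $\cD_\beta$ with a central position in $I$ and position $\rho$ in $J$ have a common knot block adjacent to $I$.
\item The members of $\cD_\beta$ with central positions in both $I$ and $J$ have a common knot block adjacent to $I$ or to $J$.
\end{enumerate}
\end{lem}
\begin{proof}
If $J$ is outer for $B\in\cD_\beta$, we label its knot blocks in the second direction $J=J_1,J_2,J_3$. We first observe that
\begin{equation}\label{eq:star}
\text{if $J_2$ has a witness $I^*\times J_2$ and $I^*$ is not a knot block of $B$, then $|J_3|\le|J_2|$.}
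\end{equation}
Indeed, $|J_3|>|J_2|$ implies $|J_2|\ge|J_1|=h$ by Lemma~\ref{lem:blocks}. Then $B$ is cornered with $h(B)=h$, and Lemma~\ref{lem:corner} excludes such a witness.

1. Let $B,B'$ have the same positions, with $I$ inner. By Lemma~\ref{lem:unique}, it suffices to show that $J_2=J_2'$ when $J$ is outer. Suppose that $J_2'\subsetneq J_2$, and let $I^*\times J_2$ be a witness of $J_2$. Then $I^*$ does not overlap the range of $B'$. So $I^*$ is properly contained in a knot block $K$ of $B$ adjacent to $I$, and by (M) the counterpart $K'$ of $K$ satisfies $K'\subsetneq K$. By \eqref{eq:star}, $|K|>|J_2|\ge|J_3|$. A witness of $K$ therefore has its second side in $J$, where the ranges of $B$ and $B'$ agree. So $B'$ overlaps it, contrary to Lemma~\ref{lem:blocks}.

2. Let $K$ be a largest knot block adjacent to $I$ among those of the members in question, and let it belong to $B$. If $K$ is degenerate, there is nothing to prove. Otherwise, let $K\times J^*$ be a witness of $K$. It suffices to show that every other member $B'$ in question overlaps it, for then $K$ is a knot block of $B'$ by maximality.

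Suppose that $J^*$ does not overlap the range of $B'$. Going from $J$ towards $J^*$, let $L$ be the first knot block of $B$ that differs from its counterpart $L'$. If $L\subsetneq L'$, then the range of $B'$ contains that of $B$ on this side of $J$. This follows from (M) if $L$ is the last block, and from $J_2\cup J_3\subseteq J_2'$ if $L=J_2$. Hence $L'\subsetneq L$.

Let $I^*\times L$ be a witness of $L$. Then $I^*$ does not overlap the range of $B'$, which contains $I$ and extends beyond it on both sides. So $I^*$ is properly contained in a knot block of $B$ adjacent to $I$, and $|L|=|I^*|<|K|=|J^*|$. Thus $J^*$ lies beyond $L$, which means that $L=J_2$ and $J^*\subseteq J_3$. This contradicts \eqref{eq:star}.

3. Let $K$ be a largest knot block adjacent to $I$ or $J$ among those of the members in question. We may assume that $K$ is nondegenerate and adjacent to $I$. The second side of a witness of $K$ is either contained in $J$ or, by maximality, adjacent to $J$. All members in question overlap this witness, so $K$ is a knot block of each of them.
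\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We restrict \eqref{eq:relation} to $\beta$ and expand it in the functions $N_\pi\otimes N_\rho$. It suffices to find a coefficient to which exactly one member contributes.

Suppose first that no member of $\cD_\beta$ has a central position. By Lemma~\ref{lem:regular}, we may assume that $I$ is inner for some member. Among such members, choose one whose pair $(\pi,\rho)$ is maximal. By \eqref{eq:triangular}, only members with a pair greater than or equal to $(\pi,\rho)$ contribute to $N_\pi\otimes N_\rho$, and $I$ is inner for them too. By maximality and item~1 of Lemma~\ref{lem:local}, there is exactly one.

Otherwise, we may assume that the set $\mathcal{G}$ of members of $\cD_\beta$ with a central position in $I$ is nonempty. We choose a position $\rho$ in $J$ as follows.
\begin{itemize}
\item If no member of $\mathcal{G}$ has a central position in $J$, let $\rho$ be maximal for $\prec$ among their positions.
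\item If some do, they share an adjacent knot block by item~3 of Lemma~\ref{lem:local}. After exchanging and reflecting the axes if necessary, it is the block preceding $J$. We use its grid points in the reference sequence of $J$, and let $\rho$ be the smallest of these central positions.
\end{itemize}
By Lemma~\ref{lem:triangular} and \eqref{eq:triangular}, the members of $\mathcal{G}$ whose second factor involves $N_\rho$ are exactly those with position $\rho$. By item~2 of Lemma~\ref{lem:local}, they share a knot block adjacent to $I$, say the preceding one. We use its grid points in the reference sequence of $I$, and let $\pi$ be the smallest of their positions in $I$. Members outside $\mathcal{G}$ do not involve $N_\pi$, by \eqref{eq:triangular}. So the members contributing to $N_\pi\otimes N_\rho$ are those with positions $(\pi,\rho)$, and by item~1 of Lemma~\ref{lem:local} there is exactly one.
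\end{proof}

%------------------------------------------------------------------------
\section{Linear dependence}\label{sec:dep}

We now show that \eqref{eq:law} is necessary. In all examples, the initial mesh is the unit grid on a sufficiently large cube, and spans are bisected at their midpoints.

Let $X$ be the B-spline of degree $p$ with knots $\pmb{x}=(0,1,\dots,p+1)$. Given an integer $v$ with $2\le v\le p$, put
\[
\pmb{x}^-=(v-p-1,\dots,v),\qquad \pmb{x}^+=(1,\dots,p+2).
\]
Let $T\subset\,]1,v[\,\setminus\ZZ$ be a finite set with $v+\#T\ge p+1$. Then $\pmb{x}\cup T$ has at least $p+1$ knots in $[1,v]$, so none of its windows extends beyond $[1,v]$ on both sides. Knot insertion gives
\begin{equation}\label{eq:halves}
X=X_T^-+X_T^+,
\end{equation}
where $X_T^-$ is a combination of windows of $\pmb{x}^-\cup T$ supported in $[0,v]$, and $X_T^+$ is a combination of windows of $\pmb{x}^+\cup T$ supported in $[1,p+1]$.

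In the plane we combine two decompositions per direction. If $X=X_1+X_2=X_3+X_4$ and $Y=Y_1+Y_2=Y_3+Y_4$, then expanding the right-hand side shows that
\begin{equation}\label{eq:pinwheel}
XY=X_1Y_1+X_3Y_2+X_2Y_3+X_4Y_4+(X_1-X_3)(Y_3-Y_1).
\end{equation}

\begin{lem}\label{lem:pinwheel}
Let $d=2$, and suppose that the initial B-spline $B$ with support $[0,p_1+1]\times[0,p_2+1]$ has minimal support on $\cM$. Let $2\le v\le p_1$ and $2\le w\le p_2$ be integers. Let $A,A'\subset\,]1,v[\,\setminus\ZZ$ and $C,C'\subset\,]1,w[\,\setminus\ZZ$ satisfy
\[
v+\#A\ge p_1+2,\qquad v+\#A'\ge p_1+1,\qquad w+\#C\ge p_2+1,\qquad w+\#C'\ge p_2+1 .
\]
If $\cM$ contains
\[
A\times[w-p_2-1,w],\quad A'\times[1,p_2+2],\quad [v-p_1-1,v]\times C,\quad [1,p_1+2]\times C',
\]
then the LR B-splines on $\cM$ are linearly dependent.
\end{lem}
\begin{proof}
Write $B=XY$, and define $\pmb{y}^\pm$ from $w$ as above. We apply \eqref{eq:pinwheel} to the decompositions \eqref{eq:halves} given by $A,A'$ for $X$ and by $C,C'$ for $Y$. The first four terms are
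\[
X_A^-Y_C^-,\qquad X_{A'}^-Y_C^+,\qquad X_A^+Y_{C'}^-,\qquad X_{A'}^+Y_{C'}^+ .
\]
In each of them, the two sets of lines named in the subscripts traverse the initial B-spline $B[\pmb{x}^\pm,\pmb{y}^\pm]$ with the corresponding signs. By Lemma~\ref{lem:windows}, the term is a combination of reachable B-splines.

The factor $X_A^--X_{A'}^-=X_{A'}^+-X_A^+$ is supported in $[1,v]$. It is therefore a combination of the windows of $\ZZ\cup A\cup A'$ in $[1,v]$. Likewise, the other factor of the fifth term is a combination of the windows of $\ZZ\cup C\cup C'$ in $[1,w]$. All products of such windows are reachable from $B[\pmb{x}^-,\pmb{y}^-]$. Indeed, insert $A$ and keep the windows in $[1,v]$, of which there is at least one. Then insert $C\cup C'$ and keep the windows in $[1,w]$. Finally insert $A'$. The claim follows from Lemma~\ref{lem:criterion}.
\end{proof}

In the next two propositions, the blocks of level $0$ have their endpoints in $1+n\ZZ$, and $v$ is the largest point of $1+n\ZZ$ not exceeding $p$. Thus $v+n\ge p+1$. We put $K_-=[1-n,1]$ and $K_+=[v,v+n]$.

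\begin{prop}\label{prop:plane}
If $d=2$ and $p>2n$, then the LR B-splines of degree $p$ are linearly dependent on some $n$-hierarchical mesh.
\end{prop}
\begin{proof}
We have $v\ge1+2n$. Let $K_1=[1,1+n]$ and $K_2=[1+n,v]$. We leave the rectangles
\[
K_1\times K_+,\qquad K_2\times K_-,\qquad K_+\times K_1,\qquad K_-\times K_2
\]
unrefined, and refine the rest of $\Omega$ uniformly to level $2$. In either direction, each unit interval in $[0,p+1]$ is the side of an unrefined element in $[0,p+1]^2$. So the initial B-spline with this support has minimal support. Let $A=C$ and $A'=C'$ be the sets of noninteger multiples of $1/4$ in $K_1$ and $K_2$, respectively. Each has at least $3n$ elements, and Lemma~\ref{lem:pinwheel} applies with $w=v$.
\end{proof}

\begin{prop}\label{prop:space}
If $d\ge3$ and $p>n$, then the LR B-splines of degree $p$ are linearly dependent on some $n$-hierarchical mesh with only two levels.
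\end{prop}
\begin{proof}
Let $K_0=[1,v]$, and denote the first three coordinates by $x,y,z$. We refine once all macro-elements outside the three boxes
\begin{equation}\label{eq:three}
K_0\times K_+\times K_+,\qquad K_+\times K_0\times K_-,\qquad K_-\times K_-\times K_0,
\end{equation}
which are extended through the whole domain in any further directions. As in the previous proof, the initial B-spline $B$ with support $[0,p+1]^d$ has minimal support. We omit its factors in the further directions, which never change, and write $B=XYZ$.

The set $T$ of midpoints of the unit intervals in $K_0$ has $v-1\ge n$ elements. So \eqref{eq:halves} applies to all three factors. Dropping the subscript $T$, we get
\begin{equation}\label{eq:cube}
XYZ=X\,Y^+Z^++X^+Y\,Z^-+X^-Y^-Z+X^+Y^-Z^++X^-Y^+Z^- ,
\end{equation}
because each of the eight sign patterns occurs exactly once on the right. For $t\in T$, the mesh contains
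\begin{itemize}
\item the hyperplane $x=t$ wherever $y\le v$ or $z\le v$;
\item the hyperplane $y=t$ wherever $x\le v$ or $z\ge1$;
\item the hyperplane $z=t$ wherever $x\ge1$ or $y\ge1$.
\end{itemize}
For each term of \eqref{eq:cube}, take the initial B-spline with knots $\pmb{x}^-$, $\pmb{x}^+$ or $\pmb{x}$ in each direction, according to the superscript of the factor. By the list above, the hyperplanes at $T$ traverse it in every direction that carries a superscript. Hence each term is a combination of reachable B-splines, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Together with Theorems~\ref{thm:anyd} and~\ref{thm:plane}, these two propositions prove Theorem~\ref{thm:main}.

%------------------------------------------------------------------------
\section{Application: Refinement strategies}\label{sec:strategies}

In this section, the initial mesh is uniform in each direction and spans are bisected at their midpoints.

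\begin{definition}\label{def:strategies}
A step of the \highlight{structured mesh refinement} marks some LR B-splines. For each of them, and in each direction, it halves the longest knot intervals by hyperplanes across the support. A step of the \highlight{full span refinement} in the plane marks some elements. For each of them, it inserts the two midlines, extended across the supports of all LR B-splines that overlap the element.
\end{definition}

Both strategies are from \cite{JKD}. In \cite{PMPS} the structured mesh refinement is formulated with all knot intervals halved. The two rules agree when the marked B-splines have equally spaced knots, and our counterexamples are valid for both.

On a $1$-hierarchical mesh, the nondegenerate knot blocks of $B$ are its knot intervals of positive length, and the longest ones have size $H(B)$ in every direction. The hyperplanes inserted for $B$ bisect the elements of size $H(B)$ in $\supp B$ in all directions, and they do not cut any smaller element. Thus the structured mesh refinement generates $1$-hierarchical meshes. However, it does not generate all of them, so its failure requires a separate construction.

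\begin{prop}\label{prop:cubic}
Let $d=2$, $p_1=p\ge3$ and $p_2=q\ge2$. Then $p+1$ steps of the structured mesh refinement can produce linearly dependent LR B-splines.
\end{prop}
\begin{proof}
Call a B-spline $\ell$-uniform if its knots are consecutive multiples of $2^{-\ell}$ in both directions. In step $\ell=0,\dots,p-1$, we mark all $\ell$-uniform B-splines supported in one of the rectangles
\begin{align*}
\ell=0:\quad&[-p,1]\times[0,q+1],\qquad[0,p+1]\times[-q-1,0];\\
\ell\ge1:\quad&[-p,\xi_\ell]\times[0,q+1],\qquad[-p,1]\times[0,q-\tfrac12],\qquad[\tfrac12,p+1]\times[-q-1,0].
\end{align*}
Here $\xi_\ell=\frac12+2^{-\ell}$ for $\ell\le p-3$, and $\xi_\ell=\frac12$ otherwise. Each rectangle of step $\ell$ is a union of supports of $\ell$-uniform B-splines. For $\ell\ge1$ it lies in a rectangle of the previous step. By induction and Lemma~\ref{lem:windows}, the marked B-splines are reachable. They have minimal support because no finer lines exist yet.

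Let $\varepsilon=2^{-p}$ and $S=\{\frac12\}\cup\{\frac12+2^{-j}:2\le j\le p-2\}$, so that $\#S=p-2$. The mesh now contains
\begin{gather*}
S\times[-q-1,q+1],\qquad \bigl(\varepsilon\ZZ\cap[\tfrac12,1]\bigr)\times[-q-1,q-\tfrac12],\qquad \{\tfrac14\}\times[0,q+1],\\
[-p,1]\times\bigl(\varepsilon\ZZ\cap[0,q-\tfrac12]\bigr),\qquad [0,p+1]\times\{-\tfrac12\}.
\end{gather*}
Consider the B-spline $B^*$ with knot vectors
\[
(0,\tfrac12,\tfrac12+\varepsilon,\dots,\tfrac12+p\varepsilon),\qquad(-\tfrac12,0,\varepsilon,\dots,q\varepsilon).
\]
It is reached from the initial B-spline on $[0,p+1]\times[-2,q-1]$ by inserting first its vertical and then its horizontal knot lines. It has minimal support, since $[0,\frac12]\times[-\frac12,0]$ is an element and no lines finer than $\varepsilon$ exist. In the last step we mark $B^*$. This extends the line $x=\frac14$ down to $y=-\frac12$; see Figure~\ref{fig:cubic}.

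Let $B=XY$ have the knot vectors $\{-1,0,1,2\}\cup S$ and $(-1,0,\dots,q)$. It is reached from the initial B-spline on $[-1,p]\times[-1,q]$ by inserting $S$. The squares
\[
[-1,0]^2,\qquad [0,\tfrac12]\times[-1,-\tfrac12],\qquad [1,2]\times[j,j+1]\quad(0\le j<q)
\]
are elements. Moreover, the only vertical lines that cross the interior of $[\frac12,1]\times[q-\frac12,q]$ are at points of $S$. Hence $B$ has minimal support and is an LR B-spline.

Since $2^{p-1}\ge p$, we can choose two points $a,\tilde a$ of $\varepsilon\ZZ\cap\,]\frac12,1[$ outside $S$. Put $a'=\frac14$, $c=\frac12$ and $c'=-\frac12$. Inserting $a$ or $a'$ into $X$, and $c$ or $c'$ into $Y$, gives
\[
X=X_1+X_2=X_3+X_4,\qquad Y=Y_1+Y_2=Y_3+Y_4,
\]
in this order. Each summand is a multiple of a B-spline, and odd indices refer to the first window. The terms of \eqref{eq:pinwheel} are reached as follows.
\begin{center}\small
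\begin{tabular}{llll}
\hline
term & supported in & initial B-spline on & successive insertions\\
\hline
$X_1Y_1$ & $[-1,1]\times[-1,q-1]$ & $[-1,p]\times[-2,q-1]$ & $S\cup\{a\}$; $c$\\
$X_3Y_2$ & $[-1,1]\times[0,q]$ & $[-1,p]\times[0,q+1]$ & $S\cup\{a'\}$; $c$\\
$X_2Y_3$ & $[0,2]\times[-1,q-1]$ & $[0,p+1]\times[-2,q-1]$ & $S\cup\{a\}$; $c'$\\
$X_4Y_4$ & $[0,2]\times[-\frac12,q]$ & $[0,p+1]\times[-1,q]$ & $c'$; $S\cup\{a'\}$\\
fifth & $[0,1]\times[-\frac12,q-1]$ & $[0,p+1]\times[-2,q-1]$ & $S\cup\{a,\tilde a\}$; $\{c,c'\}$; $a'$\\
\hline
\end{tabular}
\end{center}
After each insertion we keep only the windows that lie in the corresponding side of the rectangle in the second column. Each inserted line then traverses the current B-spline, by the segments listed above.

The first four rows end with the B-spline of the given term. The last row ends with two B-splines. Their first factors are the two windows of $\{0,1,a,\tilde a,a'\}\cup S$, whose span contains $X_1-X_3$. Their common second factor has the knots $\{0,\dots,q-1,c,c'\}$, and $Y_3-Y_1$ is a multiple of it. So $B$ is a combination of six reachable B-splines with smaller supports, and Lemma~\ref{lem:criterion} applies.

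If all knot intervals of $B^*$ are halved, the additional lines stay in $[0,1]\times[-\frac12,q-1]$ and the argument is unchanged.
\end{proof}

\begin{figure}[t]\centering
\begin{tikzpicture}[scale=1.7]
\fill[orange!35] (0,-.5) rectangle (.875,.375);
\draw[gray,very thin,step=.125] (-1,0) grid (.5,3);
\draw[gray,very thin,step=.125] (.5,0) grid (1,2.5);
\draw[gray,very thin,step=.125] (.5,-1) grid (2,0);
\draw[gray,very thin,step=.25] (0,-.5) grid (.5,0);
\draw[gray,step=.5] (-1,0) grid (1,3);
\draw[gray,step=.5] (0,-1) grid (2,0);
\draw[thick,step=1] (-1,-1) grid (2,3);
\draw[thick] (.5,-1)--(.5,3);
\draw[red,ultra thick] (.75,2.5)--(.75,-1) node[below]{$a$};
\draw[red,ultra thick] (.25,-.5)--(.25,3) node[above]{$a'$};
\draw[blue,ultra thick] (1,.5)--(-1,.5) node[left]{$c$};
\draw[blue,ultra thick] (0,-.5)--(2,-.5) node[right]{$c'$};
\end{tikzpicture}
\caption{The bicubic example inside $\supp B=[-1,2]\times[-1,3]$. The knot lines of $B$ are black and the support of $B^*$ is shaded. None of the lines $a,a',c,c'$ traverses $B$.}\label{fig:cubic}
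\end{figure}

\begin{thm}\label{thm:structured}
Let $d\ge2$ and $p\ge1$. The structured mesh refinement of Definition~\ref{def:strategies} yields linearly independent LR B-splines of degree $p$, for every initial mesh and every sequence of markings, if and only if $p=1$ or $p=d=2$. For $d\ge3$ and $p\ge2$, a single step can create a dependence relation.
\end{thm}
\begin{proof}
Sufficiency is the case $n=1$ of Theorem~\ref{thm:main}, and Proposition~\ref{prop:cubic} covers $d=2$, $p\ge3$.

For $d\ge3$ and $p\ge2$, we show that the mesh of Proposition~\ref{prop:space} with $n=1$ arises in one step. Mark all initial B-splines that overlap none of the boxes \eqref{eq:three}. We must check that every unit element $\beta$ outside these boxes lies in a marked support.

For $i=1,2,3$, let $D_i\subseteq\{1,2,3\}$ be the set of directions in which $\beta$ does not overlap the $i$-th box. Each $D_i$ is nonempty. The three boxes have nonoverlapping sides in each of the three directions, so each direction belongs to at least two of the sets. By Hall's theorem there are distinct directions $k_i\in D_i$. Choose an initial B-spline that, in direction $k_i$, has the side of $\beta$ as its first or last knot interval and extends away from the $i$-th box. It overlaps $\beta$ and is marked.
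\end{proof}

The full span refinement does not generate hierarchical meshes, and it already fails for biquadratic splines.

\begin{thm}\label{thm:fullspan}
Let $d=2$, $p_1=p\ge2$ and $p_2=q\ge2$. Two steps of the full span refinement, with seven marked elements in total, can produce linearly dependent LR B-splines.
\end{thm}
\begin{proof}
In the first step we mark the elements
\[
[1,2]\times[-q-1,-q],\quad[1,2]\times[q+1,q+2],\quad[-p-1,-p]\times[1,2],\quad[p+1,p+2]\times[1,2].
\]
This inserts $x=\frac32$ for $y\in[-2q-1,0]\cup[1,2q+2]$, and $y=\frac32$ for $x\in[-2p-1,0]\cup[1,2p+2]$. The other four new segments do not meet $[-1,p+1]\times[-1,q+1]$. So the initial B-splines on $[0,p+1]\times[-1,q]$ and on $[-1,p]\times[0,q+1]$ still have minimal support.

In the second step we mark $[1,\frac32]\times[-1,0]$, $[\frac32,2]\times[-1,0]$ and $[-1,0]\times[1,\frac32]$. Because of the two B-splines just mentioned, the new lines $x=\frac54$ and $x=\frac74$ cover $-1\le y\le q$, and the new line $y=\frac54$ covers $-1\le x\le p$. They do not pass beyond $y=q$ and $x=p$, respectively, since every LR B-spline is supported within the support of an initial one. The remaining new lines are at $y=-\frac12$ and $x=-\frac12$.

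Thus the initial B-spline on $[0,p+1]\times[0,q+1]$ has minimal support. Lemma~\ref{lem:pinwheel} applies with $v=p$, $w=q$, $A=\{\frac54,\frac74\}$, $C=\{\frac54\}$ and $A'=C'=\{\frac32\}$.
\end{proof}

Finally, Theorem~\ref{thm:main} shows how to repair the structured mesh refinement. We work with $n$-hierarchical meshes and, for each marked LR B-spline $B$, we refine the active macro-elements of size $H(B)$ that overlap $B$. We call this the \highlight{$n$-structured mesh refinement}. For $n=1$ it is the strategy of Definition~\ref{def:strategies}.

\begin{cor}\label{cor:remedy}
Let $n=\lceil p/2\rceil$ if $d=2$, and $n=p$ if $d\ge3$. For every sequence of markings, the $n$-structured mesh refinement splits all marked B-splines and yields linearly independent LR B-splines of degree $p$. Each marked B-spline causes the refinement of at most $9$ macro-elements if $d=2$, and at most $2^d$ if $d\ge3$. All of them overlap its support.
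\end{cor}
\begin{proof}
The meshes are $n$-hierarchical, so Theorem~\ref{thm:main} gives linear independence. After the step, no active macro-element of size $H(B)$ overlaps $B$, so the hyperplanes halving its knot intervals of that level traverse it. The macro-elements refined for $B$ are products of its knot blocks. There are at most three knot blocks per direction if $p\le2n$, and at most two if $p\le n$.
\end{proof}

%------------------------------------------------------------------------
\section{Conclusion}\label{sec:conclusion}

On hierarchical meshes, linear independence of LR B-splines can be guaranteed without grading and without propagating the refinement. What is needed is that the refined groups of elements be large enough for the degree, and \eqref{eq:law} gives the exact bound. As a result, the structured mesh refinement can be used unchanged for biquadratic and for multilinear splines. In all other degrees and dimensions $d\ge2$ it can fail, and the $n$-structured mesh refinement is a safe substitute.

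Our positive results concern global linear independence. They do not assert local linear independence, completeness of the spanned space, or bounds on condition numbers. They also do not cover the variant of the structured mesh refinement that halves all knot intervals of a marked B-spline with unequally spaced knots, because its meshes need not be hierarchical. Whether that variant can fail for bidegree $(2,2)$ remains open.

%------------------------------------------------------------------------
\end{document}
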